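\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\mathbf e}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{On hearing the shape of a drum by attaching a thin handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $N\geq2$ we construct an arbitrarily small handle, made of rooms and thin
passages, with the following property. Attach it to a flat part of any bounded domain whose
boundary has Minkowski dimension less than $N$. Then the new domain is determined by its Dirichlet
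eigenvalues among all connected open sets of finite measure which coincide with it near one
boundary point. The handle does not depend on the domain, no symmetry, convexity or analyticity is
required, and a set of eigenvalues of density zero is enough. The same handle allows one spectrum
to determine a weight, or a compact Riemannian manifold with boundary. We also show that no
Lipschitz handle can have this property.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper asks how much of a domain can be recovered from the spectral effect of a thin handle.
Abatangelo, Felli and Terracini \cite{AFT} proved that, if a tube of radius $\eps$ is attached at a
boundary point $x$, a simple Dirichlet eigenvalue decreases by
\[
\mathfrak C\,\eps^N\Big(\frac{\partial u}{\partial\mathbf n}(x)\Big)^2+o(\eps^N).
\]
Here $u$ is the normalized eigenfunction, assumed to vanish to first order at $x$, and
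$\mathfrak C>0$ depends on the section of the tube. A thin handle is thus a measuring device: it
converts boundary values of eigenfunctions into eigenvalues. To read the measurement, however, one
has to compare the spectra of different domains.

We prove that, for a suitable handle, \emph{one} spectrum is enough and determines the whole
domain. The handle is the same for all the domains under consideration, and only its germ at one
point has to be known in advance. This gives a positive answer to Kac's question \cite{Kac} in a
class of domains with arbitrary shape and topology.

The handle consists of infinitely many small chambers, each joined to the domain by a thin tube.
Every chamber has a cluster of $\beta k^N$ eigenvalues near a high energy $k^2$. By tunnelling,
each of them feels the Green function of the rest of the domain at the junction. For two
isospectral domains, the difference of the Green functions must then almost vanish at most points
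of the cluster. In a window of frequencies of relative width $\theta\ll\beta$ these zeros outnumber
the poles, and this forces the difference to be as small as $\exp(-c\beta\theta k^{N-1})$ at low
energies. Since $N\geq2$, we can let $k\to\infty$ while the chambers shrink to a point.

\subsection{Domains with a handle}
Let $N\geq2$ and write $y=(y_1,y')\in\R\times\R^{N-1}$. We denote by $B(x,r)$ the open ball, and set
\[
B^\pm(x,r)=\{y\in B(x,r):\pm(y_1-x_1)>0\},\qquad B_r=B(0,r),\qquad B_r^-=B^-(0,r).
\]
By a \emph{drum} we mean a smooth $N$-dimensional Riemannian manifold $D$ without boundary, not
necessarily complete or connected, such that $H^1_0(D)\subset L^2(D)$ is compact. It carries a
measurable weight $p$ bounded between two positive constants, with $p\equiv1$ unless otherwise
stated. Examples are the open subsets of $\R^N$ of finite measure and the interiors of compact
manifolds with boundary. We let $A_D$ be the self-adjoint operator in $L^2(D,p)$ associated with
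\[
-\Delta u=\lambda p u,\qquad u\in H^1_0(D).
\]
Eigenvalues are counted with multiplicity. We write $\sigma(D)$ for the spectrum, $\#_D(J)$ for the
number of eigenvalues in $J$, and $\cN_D(\lambda)=\#_D([0,\lambda])$.

Let $V\subset\R^N$ be open and let $B$ be a ball. We say that $D$ \emph{coincides with $V$ in $B$}
if $D$ contains a given isometric copy of $V\cap B$, on which $p=1$, and $V\cap K$ is closed in $D$
for each compact $K\subset B$. This holds if $D\subset\R^N$, $D\cap B=V\cap B$ and $p=1$ in $D\cap B$.
We say that $D$ is \emph{flat in $B(x,r)$} if it coincides there with $\{y_1<x_1\}$. A drum is
\emph{admissible} if it is connected and flat in $B_3$. For subsets of $\R^N$ we always use the
identity as isometry, so that flatness in $B_3$ means $D\cap B_3=B_3^-$.

A \emph{handle} is a set $H\subset B_1\cap\{y_1\geq0\}$ such that $B_3^-\cup H$ is open and
connected. If $\Omega$ is admissible, $\Omega\cup H$ is the drum obtained by gluing $\Omega$ and
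$B_3^-\cup H$ along $B_3^-$, with $p=1$ on $H$.

We fix once and for all a nonincreasing function $\varrho>0$ with $\varrho(\lambda)\to0$ as
$\lambda\to\infty$, for instance $\varrho(\lambda)=1/\log(2+\lambda)$. One of the two drums to be
compared will satisfy
\begin{equation}\label{W}
\cN_\Omega(\lambda)=c_\Omega\lambda^{N/2}+O\big(\lambda^{N/2}\varrho(\lambda)\big)
\quad\text{as }\lambda\to\infty,\quad\text{for some constant }c_\Omega.
\end{equation}
With the logarithmic choice of $\varrho$, condition \eqref{W} holds for all bounded open sets whose
boundary has upper Minkowski dimension less than $N$ \cite{La}, and for all smooth compact manifolds
with boundary. By Weyl's law \cite{Ro}, any given open set of finite measure satisfies \eqref{W} for
some $\varrho$.

\subsection{Main results}

\begin{Theorem}\label{t:kac}
There exists a handle $H$, depending only on $N$ and $\varrho$, with the following property. Let
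$\Omega\subset\R^N$ be a connected open set of finite measure which satisfies $\Omega\cap B_3=B_3^-$
and \eqref{W}, and let $D=\Omega\cup H$. Let $D'\subset\R^N$ be any connected open set of finite
measure which coincides with $D$ in some neighborhood of the origin. If $D$ and $D'$ have the same
Dirichlet spectrum, then $D'=D$ up to a set of zero capacity.
\end{Theorem}

Sets of zero capacity do not affect the Dirichlet Laplacian, so the conclusion cannot be improved.
Inside $B_3$ the boundary of $D$ is smooth except at the origin. In the plane it is a simple arc
there, so that $D$ is simply connected if $\Omega$ is.

With the logarithmic $\varrho$, condition \eqref{W} is invariant under dilations, so $H$ can be
scaled down at will. Moreover, any bounded domain acquires a flat part if we attach a short thin
cylinder crossing a supporting hyperplane. Hence \emph{every bounded Lipschitz domain can be
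modified in an arbitrarily small ball so that it is determined by its spectrum and by its germ at
one boundary point.}

Theorem \ref{t:kac} follows from a statement in which nothing is assumed to be Euclidean away from
the handle, and only a small part of the spectrum is used.

\begin{Theorem}\label{t:main}
There exist a handle $H$ and a union of intervals $\mathcal W\subset(0,\infty)$, depending only on
$N$ and $\varrho$, with the following property. Let $\Omega$ be an admissible drum satisfying
\eqref{W} and let $D=\Omega\cup H$. Let $D'$ be any drum which coincides with $B_3^-\cup H$ in a
ball centered at the origin. Assume that $D$ and $D'$ have the same eigenvalues in
$\mathcal W\cap(\Lambda,\infty)$ for some $\Lambda$. Then there is $\tau>0$ such that, for every
$\lambda\geq0$, the orthogonal projections onto $\ker(A_D-\lambda)$ and $\ker(A_{D'}-\lambda)$ have
the same integral kernel on $B_\tau^-\times B_\tau^-$.

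Moreover, $\#_D(\mathcal W\cap[0,\lambda])=o(\cN_D(\lambda))$ as $\lambda\to\infty$.
\end{Theorem}

The handle is the same in the two theorems. In Theorem \ref{t:kac} and in the next corollary it is
also enough that the eigenvalues agree in $\mathcal W\cap(\Lambda,\infty)$.

\begin{Corollary}\label{c:coeff}
Let $\Omega$, $\Omega'$ be admissible drums with weights $p$, $p'$, and let $\Omega$ satisfy
\eqref{W}. Assume that $\Omega\cup H$ and $\Omega'\cup H$ have the same spectrum.
\begin{enumerate}[\rm(i)]
\item If $\Omega,\Omega'\subset\R^N$ have finite measure, then $\Omega'=\Omega$ up to a set of zero
capacity. If in addition $\Omega$ is bounded and smooth, then $p'=p$ almost everywhere.
\item If $\Omega$, $\Omega'$ are the interiors of smooth compact Riemannian manifolds with boundary
and $p=p'=1$, then these manifolds are isometric.
\end{enumerate}
\end{Corollary}

Our handle is not Lipschitz at the origin. The last result shows that this is unavoidable, and that
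a condition like \eqref{W} is needed.

\begin{Proposition}\label{p:sharp}
For every handle $H$ there exist bounded admissible sets $\Omega,\Omega'\subset\R^N$ such that
$\Omega\cup H$ and $\Omega'\cup H$ are isospectral and their outer boundaries are not congruent. If
$\partial H$ has upper Minkowski dimension less than $N$, then so have $\partial\Omega$ and
$\partial\Omega'$.
\end{Proposition}

We stress that $D'$ is required to share a germ with $D$. We do not claim that $D$ is determined by
its spectrum among all domains, nor do we settle Kac's question for smooth domains.

After the preliminaries of Section \ref{s:prel}, the effect of one chamber is studied in Section
\ref{s:tun}. The handle is assembled in Section \ref{s:main}, where Theorem \ref{t:main} is proved.
Section \ref{s:cons} contains the remaining proofs.

\subsection{Motivations and references to the literature}
The asymptotics of \cite{AFT} have been extended to higher vanishing orders and to multiple
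eigenvalues in \cite{FO,AO}. These works concern the direct problem. On the inverse side, Gordon,
Webb and Wolpert \cite{GWW} showed that the spectrum alone does not determine a domain. Positive
results are known for special shapes, such as analytic domains with a symmetry \cite{Ze} and
ellipses of small eccentricity \cite{HZ}. General domains and manifolds have been recovered from
richer data: traces of eigenfunctions \cite{BK,KKL,FK}, or the couplings between modes
\cite{CW}.

Two results are closest to ours. In dimension one, Hochstadt and Lieberman \cite{HL} proved that one
spectrum determines a potential which is known on half of the interval. In higher dimension,
Kurylev, Lassas and Weder \cite{KLW} recovered a manifold from eigenvalues only. They use the spectra
of an infinite-dimensional family of Robin conditions, varying on a part of the boundary. Theorem
\ref{t:main} replaces such a family with a single Dirichlet spectrum, and the known half with an
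arbitrarily small neighborhood of a point. We are not aware of an earlier result of this kind.

Several ideas are borrowed. Viewing common eigenvalues as zeros of a difference of Weyl functions is
the method of Gesztesy and Simon \cite{GS} in dimension one. Recovering an eigenfunction from the
square of its trace is a step in \cite{KLW}. The singularity of order $N-1$ that a dumbbell
eigenfunction develops at the far junction was found in \cite{FT,AFT2} for fixed chambers and
$N\geq3$. Lemma \ref{l:profile} is a version which is uniform with respect to one chamber. Rooms and
passages have long been used to prescribe spectra \cite{CdV,HSS}, and small resonators serve as
probes in boundary measurements \cite{GhS}. Lemma \ref{l:schiffer} adapts Schiffer's classical
argument from obstacle scattering.

\section{Preliminaries, notation and technical lemmas}\label{s:prel}

Eigenfunctions and test functions are real valued, and functions are extended by zero when needed.
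We write $\ip{\cdot}{\cdot}$ for the $L^2$ product,
$[\Delta,\chi]u=2\nabla\chi\cdot\nabla u+u\Delta\chi$, and
\[
J(k,\theta)=\big[k^2(1-\theta)^2,\,k^2(1+\theta)^2\big].
\]

\subsection{Chambers and probes}
Let $x_1=0$ and $r>0$. A \emph{chamber} is a connected open set $R$ with
$\overline R\subset B^+(x,r/2)$, together with a point $\hat x=x+L\e_1$, such that $R$ is flat on the
upper side of $\hat x$ (it coincides with $\{y_1>L\}$ near $\hat x$) and the segment $[x,\hat x)$ does
not meet $\overline R$. For small $\eps>0$ we consider the tube and the \emph{probe}
\[
T_\eps=\{0\leq y_1\leq L,\ |y'-x'|<a_\eps(y_1)\},\qquad \Pi_\eps=T_\eps\cup R.
\]
Here $a_\eps$ is continuous with values in $(0,\eps]$. We let it flare at the two ends, so that the
junctions are smooth. If $D$ is a drum which is flat in $B(x,r)$, we set $D_\eps=D\cup\Pi_\eps$ and
denote by $D_0$ the disjoint union of $D$ and $R$.

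\begin{Lemma}\label{l:res}
There are $C,\eps_0>0$, independent of $D$, such that for $\eps<\eps_0$ and $t\geq1$
\[
\big\|(A_{D_\eps}+t)^{-1}-(A_{D_0}+t)^{-1}\big\|\leq\frac{C}{|\log\eps|}.
\]
\end{Lemma}
\begin{proof}
Let $\zeta=1$ on $T_\eps\cup B^-(x,\eps)\cup B^+(\hat x,\eps)$. In the two half-shells
$\eps<s<\sqrt\eps$, where $s$ is the distance from $x$ or from $\hat x$, let
$\zeta=\log(\sqrt\eps/s)/\log(1/\sqrt\eps)$. Let $\zeta=0$ elsewhere. A function $u\in H^1_0(D_\eps)$
vanishes on the flat faces of the half-shells. The Poincar\'e inequalities on the half-sphere and in
a cylinder of radius $\sqrt\eps$ give
\[
\int|\nabla\zeta|^2u^2\leq\frac{C}{\log^2\eps}\int|\nabla u|^2,\qquad
\int\zeta^2u^2\leq C\eps\int|\nabla u|^2 .
\]
Let $\|f\|=1$, $u=(A_{D_\eps}+t)^{-1}f$ and $\|u\|_*^2=\int(|\nabla u|^2+tpu^2)$, so that
$\|u\|_*\leq1$. The function $u_0=(A_{D_0}+t)^{-1}f$ is the $\|\cdot\|_*$-orthogonal projection of
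$u$ onto $H^1_0(D_0)$, and $(1-\zeta)u\in H^1_0(D_0)$. Testing the equation with $\zeta^2u$, we get
\[
\|u-u_0\|_*^2\leq\|\zeta u\|_*^2=\int\zeta^2uf+\int|\nabla\zeta|^2u^2
\leq C\sqrt\eps+\frac{C}{\log^2\eps}.\qedhere
\]
\end{proof}

By the min-max principle, the eigenvalues of $D_\eps$ below a fixed level approach those of $D_0$
with the same index, uniformly in $D$. The same holds in $L^2$ for the eigenfunctions of simple
eigenvalues which stay at a fixed distance from the rest of the spectrum.

\begin{Lemma}\label{l:chamber}
There is $\theta_0\in(0,1/10)$, depending only on $N$, with the following property. Given $x$, $r$
and $d>0$, there is $\beta>0$ such that, for every $\theta\in(0,\theta_0]$, there are arbitrarily
large $k$ with $n=\beta k^N\in\mathbb N$ and smooth chambers $R\subset\{y_1<d\}$ for which:
\begin{enumerate}[\rm(i)]
\item $R$ has exactly $n$ eigenvalues $\mu_1,\dots,\mu_n$ in $[0,k^2(1+3\theta)^2]$, and they are
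simple and lie in $J(k,\theta/8)$;
\item the corresponding eigenfunctions satisfy $\partial_1\phi_i(\hat x)\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Q$ be the cube $(-\frac14,\frac14)^N$ with its edges rounded off, so that $Q$ is smooth, convex,
and flat near the center of each face. Let $\kappa^2=\lambda_1(Q)$ and choose $\theta_0$ with
$(1+3\theta_0)^2\kappa^2<\lambda_2(Q)$. Set $L_0=\min\{r,d\}/(8N)$ and $\beta=(L_0/\kappa)^N$.

For a large integer $M$, divide a cube of side $L_0$ lying in $\{L_0\leq y_1\leq2L_0\}$ into $n=M^N$
equal cells, and put $k=\kappa M/L_0$. Choose distinct numbers $k_i\in(k,k(1+\theta/8))$ and place a
translate of $(\kappa/k_i)Q$ at the center of the $i$-th cell. The disjoint union of these rooms has
the eigenvalues $k_i^2$, and all its other eigenvalues exceed $k^2(1+3\theta)^2$. Order the cells so
that consecutive ones are adjacent, and join consecutive rooms by thin smooth tubes along the
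segments between their centers. By the cut-off argument of Lemma \ref{l:res}, the resulting domain
$R$ satisfies (i) if the tubes are thin enough.

Consider the flat part of the bottom face of a room in the lowest layer. There each
$\partial_1\phi_i$ is real analytic, and it does not vanish identically, by unique continuation.
Hence some point $\hat x$ of this flat part satisfies (ii). Finally, translate $R$ parallel to
$\{y_1=0\}$ so that $\hat x$ lies above $x$.
\end{proof}

\subsection{Testing solutions at the flat boundary}
We call $v$ a \emph{regular solution} in $B^-(x,\rho)$ if it solves $-\Delta v=\lambda v$ there, is
$H^1$ in smaller half-balls, and vanishes on the flat face. Its odd extension is then analytic in
$B(x,\rho)$. We use polar coordinates $y=x+s\xi$. If $Y$ is a spherical harmonic of degree $q\geq1$
which is odd in $\xi_1$, then $v_Y(s)=\int_{\{\xi_1<0\}}v(x+s\xi)Y(\xi)\,d\sigma(\xi)$ solves
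\begin{equation}\label{ode}
v_Y''+\frac{N-1}{s}v_Y'+\Big(\lambda-\frac{q(q+N-2)}{s^2}\Big)v_Y=0 .
\end{equation}
For $Y=\xi_1$ we get $v_Y(s)=\partial_1v(x)\,j_\lambda(s)$, where $j_\lambda$ is a fixed nontrivial
solution of \eqref{ode} with $q=1$ which is regular at $0$. It is positive for $s>0$ with
$\lambda s^2\leq1$. Hence, for any bounded function $g=\xi_1\psi(s)$ on $B^-(x,\rho)$ which vanishes
for $s$ near $\rho$,
\begin{equation}\label{mean}
\ip{g}{v}=c_g(\lambda)\,\partial_1v(x),\qquad c_g(\lambda)=\int\psi(s)j_\lambda(s)s^{N-1}\,ds .
\end{equation}
We denote by $f_{x,r}$ the function $y_1\mathbf 1_{B^-(x,r/2)}$, normalized in $L^2$. It has the
above form, and its constant in \eqref{mean} is nonzero if $0\leq\lambda r^2\leq1$.

For integers $m\geq1$ and $l\geq0$ we set
\[
\mathcal B_m=B(2^{-m}\e_2,2^{-m-2}),\qquad U_l=B^-_{2^{-l}},\qquad
\omega_l=B(-2^{-l-1}\e_1,2^{-l-2})\Subset U_l .
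\]
The balls $\mathcal B_m$ are pairwise disjoint, and $\mathcal B_m\subset B_{2^{-l}}$ for $l<m$. We let
$S_m=\mathcal B_m\cap\{y_1=0\}$.

\begin{Lemma}\label{l:net}
For every $m\geq1$ there are a finite nonempty set $X_m\subset S_m$ and $r_m,\eta_m\in(0,1)$ such that
the balls $B(x,r_m)$, $x\in X_m$, are disjoint and contained in $\mathcal B_m$, and the following
holds. Let $l<m$ and $\lambda\in[0,m]$. Let $v,\tilde v$ solve $-\Delta v=\lambda v$ in $U_l$, have
$H^1(U_l)$-norm at most $m$, and vanish on $S_m\setminus\bigcup_{x\in X_m}B(x,\eta_m)$. If
\[
|\ip{v}{f_{x,r_m}}\ip{\tilde v}{f_{x,r_m}}|\leq\eta_m\quad\text{for all }x\in X_m,
\]
then $\min\{\|v\|_{L^2(\omega_l)},\|\tilde v\|_{L^2(\omega_l)}\}<1/m$.
\end{Lemma}
\begin{proof}
For $l<m$, consider the triples $(\lambda,v,\tilde v)$ such that $\lambda\in[0,m]$ and $v,\tilde v$
are solutions with $H^1(U_l)$-norm at most $m$, vanishing on all of $S_m$, with
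$L^2(\omega_l)$-norm at least $1/m$. They form a compact set
$\mathcal K_l\subset\R\times L^2(U_l)^2$. For such a triple, $\partial_1v$ and $\partial_1\tilde v$
are analytic on $S_m$ and not identically zero. So $\partial_1v(x)\,\partial_1\tilde v(x)\neq0$ for
some $x\in S_m$, and for fixed $x$ this is an open condition on $\mathcal K_l$. Hence there is a
finite set $X_m$ which contains such a point for every triple in
$\mathcal K_0\cup\dots\cup\mathcal K_{m-1}$. Choose $r_m$ so that the balls are as required and
$mr_m^2\leq1$.

If no $\eta_m$ worked, a sequence of counterexamples with $\eta_m\to0$ would have a limit point in
some $\mathcal K_l$ with $\ip{v}{f_{x,r_m}}\ip{\tilde v}{f_{x,r_m}}=0$ for all $x\in X_m$. By
\eqref{mean}, this contradicts the choice of $X_m$.
\end{proof}

\subsection{Counting eigenvalues}

\begin{Lemma}\label{l:count}
Let $\Omega$ be admissible and $d\in(0,1)$. Let $H'\subset H''$ be handles, possibly empty, with
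$H''\setminus H'\subset\{y_1<d\}$. Set $V=H'\cap\{y_1>0\}$ and $V_d=V\cup(B_2\cap\{|y_1|<d\})$. Then
\[
\cN_\Omega(\lambda)+\cN_V(\lambda)\leq\cN_{\Omega\cup H''}(\lambda)\leq
\cN_\Omega(\lambda+C_d)+\cN_{V_d}(\lambda+C_d),
\]
where $C_d$ depends only on $N$ and $d$.
\end{Lemma}
\begin{proof}
The lower bound follows from domain monotonicity. Let $\alpha\in C_c^\infty(B_2\cap\{y_1>-d\})$ be
equal to $\pi/2$ near $\overline{B_1}\cap\{y_1\geq0\}$. The map $u\mapsto(u\cos\alpha,u\sin\alpha)$
sends $H^1_0(\Omega\cup H'')$ into $H^1_0(\Omega)\oplus H^1_0(V_d)$. It preserves the weighted $L^2$
norm and increases the Dirichlet integral by $\int|\nabla\alpha|^2u^2$. The min-max principle gives
the upper bound.
\end{proof}

\subsection{Propagation of smallness from a cluster of zeros}
The \emph{transform} of a finite signed measure $\mathfrak m$ on $[0,\infty)$ is
$F(\lambda)=\int(t-\lambda)^{-1}d\mathfrak m(t)$.

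\begin{Lemma}\label{l:prop}
Let $0<\theta\leq1/10$, $\theta k\geq64$ and $n\geq1$. Let $F_\nu$ be the transforms of measures of
total variation at most $2$, each supported in a locally finite set with at most $n/10$ points in
$J(k,\theta)$. Assume that $F_\nu(\mu)\to0$ for every $\mu$ in a fixed set of at least $9n/10$ points
of $J(k,\theta/8)$. Then, with an absolute constant $c_0>0$,
\[
\limsup_{\nu\to\infty}\ \max_{[-9,-4]}|F_\nu|\leq2\exp(-c_0\,n\theta/k).
\]
\end{Lemma}
\begin{proof}
Write $\lambda=\kappa^2$ with $\kappa=k(1+\theta\zeta)$. Let $P_\nu(\zeta)$ be the monic polynomial
whose roots are the points of $[-1,1]$ corresponding to the atoms in $J(k,\theta)$. Then
\[
\Phi_\nu(\zeta)=(1-\zeta^2)P_\nu(\zeta)F_\nu\big(k^2(1+\theta\zeta)^2\big)
\]
is holomorphic near the closed unit disc. For $|\zeta|=1$ we have
\[
|1-\zeta^2|=2|\operatorname{Im}\zeta|,\qquad|F_\nu|\leq\frac2{|\operatorname{Im}\lambda|},\qquad
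|\operatorname{Im}\lambda|\geq\theta k^2|\operatorname{Im}\zeta|.
\]
Hence $|\Phi_\nu|\leq2^{n/10}$ in the disc. Any locally uniform limit $\Phi$ of a subsequence has at
least $9n/10$ zeros in $[-\frac18,\frac18]$. For $|\zeta|\leq\frac18$ each of the corresponding
Blaschke factors has modulus at most $\frac14$, so that $|\Phi|\leq2^{n/10}4^{-9n/10}$ there. On the
disc $|\zeta-\frac i{16}|\leq\frac1{32}$ we have $|P_\nu|\geq32^{-n/10}$ and
$|1-\zeta^2|\geq\frac12$. Since $1+5-18<-10$, for large $\nu$ we obtain
\begin{equation}\label{small}
|F_\nu(\kappa^2)|\leq2^{1-n}\quad\text{if }|\kappa-\kappa_*|\leq\frac{\theta k}{32},\qquad
\text{where }\kappa_*=k+i\frac{\theta k}{16}.
\end{equation}

This disc lies in the half-plane $\operatorname{Im}\kappa>1$. There $|F_\nu(\kappa^2)|\leq2$, because
$|t-\kappa^2|\geq(\operatorname{Im}\kappa)^2$ for $t\geq0$. The Green function of the half-plane,
\[
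\mathcal G(\kappa)=\frac12\log\Big(1+\frac{4(\operatorname{Im}\kappa-1)(\operatorname{Im}\kappa_*-1)}
{|\kappa-\kappa_*|^2}\Big),
\]
is at most $\log5$ on the boundary of the disc in \eqref{small}. By the maximum principle for
subharmonic functions which are bounded above,
\[
\log\frac{|F_\nu(\kappa^2)|}2\leq-\frac{n\log2}{\log5}\,\mathcal G(\kappa)
\]
in the half-plane outside that disc. For $\kappa\in[2i,3i]$ we have $\mathcal G(\kappa)\geq c\,\theta/k$
with an absolute $c>0$, and the lemma follows.
\end{proof}

\section{Tunnelling through one probe}\label{s:tun}

\subsection{The profile at the junction}
Fix a chamber $R$ and a simple eigenvalue $\mu$ of $R$, with normalized eigenfunction $\phi$ such that
$\partial_1\phi(\hat x)>0$. Choose $\rho<r/3$ so small that:
\begin{itemize}
\item $R\cap B(\hat x,3\rho)=B^+(\hat x,3\rho)$, and $\partial_1\phi>0$ on the closure of
$B^+(\hat x,2\rho)$;
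\item the first Dirichlet eigenvalue of the ball of radius $\rho$ in $\R^{N-1}$ exceeds $2\mu$.
\end{itemize}
In particular $\mu<\lambda_1(B^-(x,\rho))$, so no nontrivial solution of \eqref{ode} with
$\lambda=\mu$ is both regular at $0$ and zero at $\rho$. Thus a nontrivial solution vanishing at
$\rho$ behaves like a nonzero multiple of $s^{2-N-q}$ as $s\to0$. Let $\gamma$ be such a solution for
$q=1$.

Let $\chi$ be a smooth function of $s=|y-x|$, equal to $0$ for $s\leq\rho/8$ and to $1$ for
$s\geq\rho/4$. On $D_\eps$ we extend it by $0$ to the probe and by $1$ to the rest of $D$. On
$B^-(x,\rho)$ we define
\[
\Gamma=\xi_1\gamma(s),\qquad h=[\Delta,\chi]\Gamma .
\]

Let $\eps_\nu\to0$ and let $D^\nu$ be drums, flat in $B(x,r)$, such that
\begin{equation}\label{gap}
\inf_\nu\operatorname{dist}(\mu,\sigma(D^\nu))>0 .
\end{equation}
Set $G_\nu=(A_{D^\nu}-\mu)^{-1}$. By Lemma \ref{l:res}, for large $\nu$ the drum $D^\nu_{\eps_\nu}$
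has exactly one eigenvalue $\lambda_\nu$ in a fixed small neighborhood of $\mu$, and
$\lambda_\nu\to\mu$.

\begin{Lemma}\label{l:profile}
Along a subsequence, there are eigenfunctions $u_\nu$ associated with $\lambda_\nu$ and a regular
solution $z$ of $-\Delta z=\mu z$ in $B^-(x,\rho)$ such that
\begin{align*}
u_\nu&\to\Gamma+z&&\text{in $C^1$ on compact subsets of }\{0<s<\rho,\ y_1\leq0\},\\
G_\nu h&\to-(\chi\Gamma+z)&&\text{in }L^2(B^-(x,\rho)).
\end{align*}
\end{Lemma}
\begin{proof}
\textbf{Step 1:} splitting off a positive part.
First normalize $u_\nu$ so that $u_\nu\to\phi$ in $L^2(R)$. By odd reflection and interior estimates,
the convergence is $C^1$ on the closed half-shell $\rho/4\leq|y-\hat x|\leq2\rho$, $y_1\geq L$. Both
$u_\nu$ and $\phi$ vanish on its flat face, and $\phi\geq c(y_1-L)$ on it with $c>0$. Hence
$u_\nu\geq0$ in $B^+(\hat x,\rho)\setminus B(\hat x,\rho/2)$ for large $\nu$.

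Let $Z_\nu=B^-(x,\rho)\cup T_{\eps_\nu}\cup B^+(\hat x,\rho)$. It lies in a cylinder of radius $\rho$,
so $-\Delta-\lambda_\nu$ is coercive on $H^1_0(Z_\nu)$, uniformly in $\nu$. Take a smooth
$\psi\geq0$, supported in $(\rho/2,2\rho)$ and equal to $1$ near $\rho$. Let
$b_\nu=\psi(|y-x|)u_\nu$ on $B^-(x,\rho)$ and $\hat b_\nu=\psi(|y-\hat x|)u_\nu$ on $B^+(\hat x,\rho)$,
both extended by zero to $Z_\nu$. Let
\[
z_\nu\in b_\nu+H^1_0(Z_\nu),\qquad w_\nu\in\hat b_\nu+H^1_0(Z_\nu)
\]
solve the equation $-\Delta v=\lambda_\nu v$ in $Z_\nu$. By uniqueness, $u_\nu=w_\nu+z_\nu$. Since
$\hat b_\nu\geq0$, testing with the negative part gives $w_\nu\geq0$. Moreover
\[
\|z_\nu\|_{H^1(Z_\nu)}\leq C\|u_\nu\|_{H^1(K)},\qquad
K=B^-(x,2\rho)\setminus\overline{B(x,\rho/2)} .
\]
By analyticity, $u_\nu\not\equiv0$ in $K$. We may therefore rescale $u_\nu$ by a positive factor so
that
\begin{equation}\label{norm}
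\|u_\nu\|_{H^1(K)}+w_\nu(x-\tfrac\rho2\e_1)=1 .
\end{equation}

\textbf{Step 2:} the limits.
Along a subsequence, $z_\nu\to z$ weakly in $H^1(B^-(x,\rho))$. The limit vanishes on the flat face,
so it is a regular solution. By the Harnack inequality and its version at a flat boundary, $w_\nu$ is
bounded on compact subsets of $\{0<s<\rho,\ y_1\leq0\}$. By coercivity it is then bounded in $H^1$ on
each half-shell $s_0<s<\rho$. So, along a subsequence, it converges to a solution $w\geq0$ of
$-\Delta w=\mu w$ in $B^-(x,\rho)$, which vanishes on the boundary except at $x$. By reflection, both
convergences are $C^1$ on the compact sets in the statement.

The coefficients $w_Y$ solve \eqref{ode} and vanish at $\rho$. Every $Y$ which is odd in $\xi_1$
satisfies $|Y|\leq C_Y|\xi_1|$. Since $w\geq0$, it follows that
\[
|w_Y(s)|\leq C_Y|w_{\xi_1}(s)|=O(s^{1-N})\quad\text{as }s\to0 .
\]
Hence $w_Y=0$ whenever $q\geq2$, that is, $w=c\,\Gamma$ for some $c\in\R$.

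\textbf{Step 3:} $c\neq0$.
The function $V_\nu=\chi u_\nu+(1-\chi)z$ belongs to $H^1_0(D^\nu)$, and
\[
(A_{D^\nu}-\lambda_\nu)V_\nu=-[\Delta,\chi](u_\nu-z)+(\mu-\lambda_\nu)(1-\chi)z
\]
tends to $-ch$ in $L^2(B^-(x,\rho))$ and vanishes elsewhere. By \eqref{gap}, the resolvents of
$A_{D^\nu}$ near $\mu$ are uniformly bounded from $L^2$ into the form domain. Therefore
$V_\nu+cG_\nu h\to0$ in the form norm. If $c=0$, then $u_\nu=V_\nu\to0$ in $H^1(K)$ and
$w_\nu(x-\frac\rho2\e_1)\to0$, contradicting \eqref{norm}. So $c\neq0$. Finally,
$V_\nu\to c\chi\Gamma+z$ in $L^2(B^-(x,\rho))$, and it remains to divide $u_\nu$ and $z$ by $c$.
\end{proof}

\subsection{Comparison of two drums}
From now on $x\in X_m$, $r=r_m$, $f=f_{x,r}$ and $l<m$. The drums are flat in $B(x,r)$ and contain a
copy of $U_l\supset B^-(x,r)$ on which $p=1$. Consider two sequences $D^\nu$, $D'^\nu$ satisfying
\eqref{gap}, with the same probes $\Pi_{\eps_\nu}$. Primes denote the objects related to $D'^\nu$.
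Let $E_\nu$ be the operator on $L^2(U_l)$ given by $E_\nu g=(G_\nu g-G_\nu'g)|_{U_l}$.

\begin{Lemma}\label{l:compare}
If $\lambda_\nu=\lambda'_\nu$ for all large $\nu$, then $\ip{E_\nu f}{f}\to0$. If in addition the two
eigenfunctions are proportional in $U_l$, then $E_\nu f\to0$ in $L^2(\omega_l)$.
\end{Lemma}
\begin{proof}
It is enough to argue along a subsequence, so we may apply Lemma \ref{l:profile} to both drums. It
gives
\begin{equation}\label{Eh}
E_\nu h\to z'-z\quad\text{in }L^2(B^-(x,\rho)).
\end{equation}
For functions $a,b$ vanishing on the flat face near the support of $\nabla\chi$, set
\[
W(a,b)=\int_{B^-(x,\rho)}\nabla\chi\cdot(b\nabla a-a\nabla b)=\ip{[\Delta,\chi]a}{b}.
\]
Test the equation of $u_\nu$ with $(1-\chi)u'_\nu$, and that of $u'_\nu$ with $(1-\chi)u_\nu$. This
is allowed because the two drums agree on the support of $1-\chi$. Since $\lambda_\nu=\lambda_\nu'$,
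subtraction gives $W(u_\nu,u'_\nu)=0$. In the same way $W(z,z')=0$. As $W$ is antisymmetric, in the
limit we find
\[
0=W(\Gamma+z,\Gamma+z')=\ip{h}{z'-z}.
\]
By \eqref{Eh}, this means that $\ip{E_\nu h}{h}\to0$.

Now $h$ has the form required in \eqref{mean}. Computing $W(\Gamma,v)$ in polar coordinates, we see
that $c_h(\mu)$ is the Wronskian $s^{N-1}(\gamma'j_\mu-\gamma j_\mu')$, which is a nonzero constant.
So $\ip fv=\alpha\ip hv$ for all regular solutions $v$ in $B^-(x,r)$, with
$\alpha=c_f(\mu)/c_h(\mu)$. The operator $E_\nu$ is symmetric, and its range consists of solutions of
$-\Delta v=\mu v$ in $U_l$ which are regular in $B^-(x,r)$. It follows that $E_\nu f=\alpha E_\nu h$
and
\[
\ip{E_\nu f}{f}=\alpha^2\ip{E_\nu h}{h}\to0 .
\]

If $u_\nu$ and $u'_\nu$ are proportional, so are $\Gamma+z$ and $\Gamma+z'$. Since $\Gamma$ is
singular at $x$, this forces $z=z'$. The functions $E_\nu h$ are solutions in the connected set $U_l$,
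bounded in $L^2(U_l)$ by \eqref{gap}, and they tend to $0$ in $B^-(x,\rho)$ by \eqref{Eh}. By
compactness and analyticity they tend to $0$ in $L^2(\omega_l)$.
\end{proof}

\subsection{What one probe measures}
Let $\mathcal F_m$ be the set of the $m$-Lipschitz functions on $[0,\infty)$ which vanish on
$[m,\infty)$.

\begin{Proposition}\label{p:probe}
Let $m\geq1$, $x\in X_m$ and $d>0$. Let $\beta$ be given by Lemma \ref{l:chamber} with $r=r_m$, and
let $\theta\in(0,\theta_0]$. There are arbitrarily large $k$, with a chamber $R\subset\{y_1<d\}$ and
$\eps<\eta_m$ depending on $k$, such that the following holds. Let $l<m$, and let $D$, $D'$ be drums
which are flat in $B(x,r_m)$ and contain $U_l$ as above. Assume that
\begin{enumerate}[\rm(a)]
\item $\#_D(J(k,3\theta))\leq\beta k^N/20$;
\item $D_\eps$ and $D'_\eps$ have the same eigenvalues in $J(k,2\theta)$.
\end{enumerate}
Then, for all $\varphi\in\mathcal F_m$,
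\begin{equation}\label{diag}
\big|\ip{\varphi(A_{D_\eps})f}{f}-\ip{\varphi(A_{D'_\eps})f}{f}\big|\leq\eta_m .
\end{equation}
Assume in addition that
\begin{enumerate}[\rm(c)]
\item for each simple eigenvalue in $J(k,2\theta)$, the eigenfunctions of $D_\eps$ and $D_\eps'$ are
proportional in $U_l$.
\end{enumerate}
Then, for all $\varphi\in\mathcal F_m$,
\begin{equation}\label{offdiag}
\big\|\varphi(A_{D_\eps})f-\varphi(A_{D'_\eps})f\big\|_{L^2(\omega_l)}\leq\eta_m .
\end{equation}
\end{Proposition}
\begin{proof}
The set $\mathcal F_m$ is compact in $C_0([0,\infty))$. The functions $t\mapsto(t-\lambda)^{-1}$,
$\lambda\in[-9,-4]$, span a dense subspace, because a measure is determined by its transform on an
interval. Hence there is $\eta'>0$ with the following property: if a measure $\mathfrak m$ has total
variation at most $2$ and its transform is bounded by $\eta'$ on $[-9,-4]$, then
$|\int\varphi\,d\mathfrak m|\leq\eta_m$ for all $\varphi\in\mathcal F_m$.

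Take $k$ and $R$ from Lemma \ref{l:chamber}, with $n=\beta k^N$ and $k$ so large that
\begin{equation}\label{largek}
\theta k\geq64,\qquad 2\exp(-c_0\beta\theta k^{N-1})<\eta' .
\end{equation}
This is where we need $N\geq2$. Fix $\delta>0$ such that the intervals $(\mu_i-\delta,\mu_i+\delta)$
are disjoint and contained in $J(k,\theta)$. We claim that every small $\eps$ works.

Otherwise there are counterexamples $D^\nu$, $D'^\nu$ with $\eps_\nu\to0$. We may assume that $l$ is
fixed and that the same conclusion fails for all $\nu$. If it is \eqref{diag}, let $g_\nu=f$. If it
is \eqref{offdiag}, let $g_\nu\in L^2(\omega_l)$ be a unit vector whose product with the function in
\eqref{offdiag} exceeds $\eta_m$.

By Lemma \ref{l:res}, Lemma \ref{l:chamber}(i) and (b), for large $\nu$ we have
\[
\#_{D'^\nu}(J(k,\theta))+n\leq\#_{D'^\nu_{\eps_\nu}}(J(k,2\theta))
=\#_{D^\nu_{\eps_\nu}}(J(k,2\theta))\leq\#_{D^\nu}(J(k,3\theta))+n .
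\]
By (a), the drums $D^\nu$ and $D'^\nu$ together have at most $n/10$ eigenvalues in $J(k,\theta)$.
Thus at least $9n/10$ of the points $\mu_i$ are at distance at least $\delta$ from both spectra.
Passing to a subsequence, we may assume that these points do not depend on $\nu$.

The function
\[
F_\nu(\lambda)=\ip{(A_{D^\nu}-\lambda)^{-1}f}{g_\nu}-\ip{(A_{D'^\nu}-\lambda)^{-1}f}{g_\nu}
\]
is the transform of a measure of total variation at most $2$, supported in
$\sigma(D^\nu)\cup\sigma(D'^\nu)$. For each of the selected points $\mu_i$, assumption (b) gives
$\lambda_\nu=\lambda'_\nu$ for large $\nu$. So Lemma \ref{l:compare} yields $F_\nu(\mu_i)\to0$, with
(c) used in the second case. By Lemma \ref{l:prop} and \eqref{largek},
\[
\limsup_{\nu\to\infty}\ \max_{[-9,-4]}|F_\nu|<\eta' .
\]
By Lemma \ref{l:res}, the same holds when $D^\nu$, $D'^\nu$ are replaced by $D^\nu_{\eps_\nu}$,
$D'^\nu_{\eps_\nu}$ in the definition of $F_\nu$. By the choice of $\eta'$, these drums are not
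counterexamples for large $\nu$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\textbf{Step 1:} construction of the handle.
List the points of $X_1,X_2,\dots$, in this order, as $x^1,x^2,\dots$. We attach a probe $\Pi^j$ at
$x^j$ by induction, starting from the number $\theta_0$ of Lemma \ref{l:chamber}. Suppose that
$\theta_{j-1}$ and $\Pi^1,\dots,\Pi^{j-1}$ have been chosen, and that $x^j\in X_m$. Let $\beta_j$ be
given by Lemma \ref{l:chamber} with $r=r_m$ and $d=\theta_{j-1}$, and set
\[
\theta_j=\min\{\theta_{j-1},\ \beta_j/j,\ 1/j\}.
\]
Let $V$, $V_d$ be the sets of Lemma \ref{l:count} for $H'=\Pi^1\cup\dots\cup\Pi^{j-1}$ and
$d=\theta_j$. Then $|V|\leq|B_1|$ and $|V_d\setminus V|\leq C_N\theta_j$. By Weyl's law for these two
bounded open sets, all large $k$ satisfy
\begin{equation}\label{choice}
\begin{gathered}
\cN_{V_d}\big(k^2(1+4\theta_j)^2\big)-\cN_V\big(k^2(1-4\theta_j)^2\big)\leq C_N\theta_jk^N,\\
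k^2(1+3\theta_j)^2+C_d\leq k^2(1+4\theta_j)^2,\qquad\varrho(k^2/4)\leq\theta_j,
\end{gathered}
\end{equation}
where $C_N$ depends only on $N$. Apply Proposition \ref{p:probe} with $x=x^j$, $d=\theta_{j-1}$ and
$\theta=\theta_j$. Choose $k=k_j$ so that \eqref{choice} holds and, if $j>1$, $k_j\geq2k_{j-1}$. Let
$\Pi^j$ be the corresponding probe. We define
\[
H=\bigcup_j\Pi^j,\qquad\mathcal W=\bigcup_jJ(k_j,2\theta_j).
\]
The probes lie in disjoint balls shrinking to the origin. So $H$ is a handle, and the boundary of
$B_3^-\cup H$ is smooth in $B_3\setminus\{0\}$. Note that $\Pi^i\subset\{y_1<\theta_j\}$ for $i>j$.

\smallskip
\textbf{Step 2:} the probes apply.
Let $D=\Omega\cup H$ and $D'$ be as in the theorem, and fix $l$ such that they coincide in
$B_{2^{-l}}$. We use Lemma \ref{l:count} with $H'$ and $d=\theta_j$ as in Step 1 and with
$H''=H\setminus\Pi^j$. By \eqref{choice} and \eqref{W}, for large $j$,
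\begin{align*}
\#_{D\setminus\Pi^j}(J(k_j,3\theta_j))
&\leq\cN_\Omega\big(k_j^2(1+4\theta_j)^2\big)-\cN_\Omega\big(k_j^2(1-4\theta_j)^2\big)
+C_N\theta_jk_j^N\\
&\leq C_\Omega\theta_jk_j^N\leq\frac{C_\Omega}{j}\beta_jk_j^N ,
\end{align*}
where $C_\Omega$ does not depend on $j$. So, for all large $j$, the drums $D\setminus\Pi^j$ and
$D'\setminus\Pi^j$ satisfy (a) and (b) of Proposition \ref{p:probe}. Attaching $\Pi^j$ to them gives
back $D$ and $D'$. Therefore, for all large $m$,
\begin{equation}\label{diag2}
\big|\ip{\varphi(A_D)f_{x,r_m}}{f_{x,r_m}}-\ip{\varphi(A_{D'})f_{x,r_m}}{f_{x,r_m}}\big|\leq\eta_m
\qquad(x\in X_m,\ \varphi\in\mathcal F_m).
\end{equation}

\smallskip
\textbf{Step 3:} simple eigenvalues.
Let $\lambda$ be a simple eigenvalue of both $D$ and $D'$, with normalized eigenfunctions $u$, $u'$.
Choose a compactly supported Lipschitz function $\varphi$ with $\varphi(\lambda)=1$ which vanishes on
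the rest of both spectra. For large $m$ we have $\varphi\in\mathcal F_m$, and \eqref{diag2} reads
\[
|\ip{u-u'}{f_{x,r_m}}\ip{u+u'}{f_{x,r_m}}|\leq\eta_m\qquad(x\in X_m).
\]
The functions $u\pm u'$ solve $-\Delta v=\lambda v$ in $U_l$. They vanish on $S_m$ outside the mouths
of the tubes, whose radii are less than $\eta_m$. By Lemma \ref{l:net}, for all large $m$ one of them
has $L^2(\omega_l)$-norm less than $1/m$. Hence $u=\pm u'$ in $\omega_l$, and so in $U_l$ by
analyticity.

\smallskip
\textbf{Step 4:} all eigenvalues.
By Step 3, condition (c) of Proposition \ref{p:probe} holds too, for all large $j$. Let $\lambda\geq0$,
and let $\mathsf P$, $\mathsf P'$ be the two projections at $\lambda$, possibly zero. Take $\varphi$
as in Step 3 and a unit vector $g\in L^2(\omega_l)$. The function $v=\mathsf Pg-\mathsf P'g$ solves
$-\Delta v=\lambda v$ in $U_l$ and vanishes on $S_m$ outside the mouths. By \eqref{offdiag}, for large
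$m$ and $x\in X_m$,
\[
|\ip{v}{f_{x,r_m}}|=|\ip{g}{\mathsf Pf_{x,r_m}-\mathsf P'f_{x,r_m}}|\leq\eta_m<1 .
\]
Lemma \ref{l:net} with $\tilde v=v$ gives $v=0$ in $\omega_l$. Thus the kernels of $\mathsf P$ and
$\mathsf P'$ agree on $\omega_l\times\omega_l$. Being analytic, they agree on $U_l\times U_l$. This is
the claim, with $\tau=2^{-l}$.

\smallskip
\textbf{Step 5:} the density of $\mathcal W$.
Apply Lemma \ref{l:count} with $H'=H''=H$, and let first $\lambda\to\infty$ and then $d\to0$. We find
that $\lambda^{-N/2}\cN_D(\lambda)$ has a positive finite limit. As $\theta_j\to0$, it follows that
$\#_D(J(k_j,2\theta_j))=o(k_j^N)$. Since $k_j\geq2k_{j-1}$, the last assertion follows by summation.
\qed

\section{Recovering the domain, the weight and the metric}\label{s:cons}

\begin{Lemma}\label{l:schiffer}
Let $D,D'\subset\R^N$ be connected open sets of finite measure containing $B_\tau^-$, with weights
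equal to $1$ there. If $A_D^{-1}f=A_{D'}^{-1}f$ in $B_\tau^-$ for all $f\in L^2(B_\tau^-)$, then
$D=D'$ up to a set of zero capacity.
\end{Lemma}
\begin{proof}
Take $0\leq f\in C_c^\infty(B^-_\tau)$, $f\not\equiv0$. The functions $v=A_D^{-1}f$ and
$v'=A_{D'}^{-1}f$ solve $-\Delta v=f$ and are positive in $D$ and $D'$ respectively. Let $O$ be the
component of $D\cap D'$ containing $B_\tau^-$. The harmonic function $v-v'$ vanishes in $O$. Since
$\min\{v,v'\}\in H^1_0(D\cap D')$, its restriction $v\mathbf 1_O$ to the component $O$ belongs to
$H^1_0(O)\subset H^1_0(D)$. Testing the equation of $v$ with $v\mathbf 1_O$ and with $v$, we get
\[
\int_O|\nabla v|^2=\int fv=\int_D|\nabla v|^2 .
\]
Hence $v=v\mathbf 1_O$ in $H^1(\R^N)$. Likewise $v'=v'\mathbf 1_O$, so $v=v'$ in $H^1(\R^N)$. Up to
sets of zero capacity, the quasi-continuous representative of this function is positive exactly on
$D$, and also exactly on $D'$.
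\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kac}]
By Theorem \ref{t:main} and the spectral theorem, the assumption of Lemma \ref{l:schiffer} holds for
$D$ and $D'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:coeff}]
We first remove the handle. Let $D=\Omega\cup H$ and $D'=\Omega'\cup H$. By Theorem \ref{t:main} and
analyticity, their eigenprojections, and hence their resolvents, agree on the connected set
$B_3^-\cup H$. Let $\chi_0\in C_c^\infty(B_2)$ be equal to $1$ near $\overline{B_1}$. For $\lambda<0$
and $f\in L^2(B_3^-)$, set
\[
v=(A_\Omega-\lambda)^{-1}f,\qquad g=(1-\chi_0)f+[\Delta,\chi_0]v\in L^2(B_3^-).
\]
Then $(A_D-\lambda)^{-1}g=(1-\chi_0)v$. So $v'=(A_{D'}-\lambda)^{-1}g$ equals $(1-\chi_0)v$ on
$B_3^-\cup H$, and in particular it vanishes near $\overline{B_1}$. Therefore $v'+\chi_0v$ belongs to
$H^1_0(\Omega')$ and equals $(A_{\Omega'}-\lambda)^{-1}f$. This function coincides with $v$ in $B_3^-$.
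By analytic continuation in $\lambda$, the resolvents and the eigenprojections of $\Omega$ and
$\Omega'$ agree on $B_3^-$.

(i) The first claim follows from Lemma \ref{l:schiffer}. Thus $H^1_0(\Omega)=H^1_0(\Omega')$. Let $G$
be the inverse of the unweighted Dirichlet Laplacian on this space. Differentiating the two
resolvents at $\lambda=0$, we get
\[
\int_\Omega(p-p')\,(Gf)(Gg)=0\quad\text{for all }f,g\in L^2(B_3^-).
\]
Let $u\in C^\infty(\overline\Omega)$ be harmonic and vanish on $\partial\Omega\setminus B_1$. Then
$(1-\chi_0)u=G([\Delta,\chi_0]u)$, and this function equals $u$ wherever $p\neq p'$. So $p-p'$ is
orthogonal to the products of two such harmonic functions. By \cite[Theorem 1.1]{DKSU}, in a smooth
bounded connected domain the products of harmonic functions in $C^\infty(\overline\Omega)$ which
vanish on a given proper closed subset of the boundary span a dense subspace of $L^1$. Hence $p=p'$.

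(ii) By unique continuation, restriction to $B_3^-$ is injective on each eigenspace. The equality of
the kernels then shows that $\Omega$ and $\Omega'$ have the same eigenvalues, and have orthonormal
bases of eigenfunctions which agree on $B_3^-$. In particular the normal derivatives agree on the
flat face. The Dirichlet eigenvalues, together with the normal derivatives of an orthonormal basis of
eigenfunctions on a nonempty open subset of the boundary, determine a smooth compact connected
Riemannian manifold up to isometry \cite[Section 4.4]{KKL}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
We use the transplantation method \cite{Be,GWW,BCDS}. There are noncongruent simply connected polygons
$G$, $G'$, each made of seven reflected copies of a triangle, and an orthogonal $7\times7$ matrix with
the following property. Acting on the restrictions of a function to the seven tiles, it maps
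$H^1_0(G)$ onto $H^1_0(G')$, preserving the $L^2$ norm and the Dirichlet integral. If $N\geq3$, we
multiply the polygons and the tile by a cube of dimension $N-2$, whose side exceeds their diameters.
The products are still not congruent.

After a dilation and rigid motions, $G$ and $G'$ have a common tile containing $\overline{B_4}$. Remove
from every tile the corresponding copy of the compact set
\[
\big(\overline{B_3}\cap\{y_1\geq0\}\big)\setminus H .
\]
The matrix and its inverse preserve the property of vanishing near all these copies. Hence the two
perforated domains are isospectral. They have the form $\Omega\cup H$ and $\Omega'\cup H$ with
$\Omega$, $\Omega'$ admissible, and their outer boundaries are $\partial G$ and $\partial G'$. Finally,
$\partial\Omega$ and $\partial\Omega'$ are contained in finite unions of flat faces, half-spheres and
copies of $\partial H$.
\end{proof}

\end{document}
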